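\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\I}{\mathbf{I}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the fixed-smoothing expansions\\ for Gaussian time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Shao (2013) identified the term of order $1/T$ in the null
distributions of the subsampling-based $t$-statistic and the Wald statistic,
for a Gaussian time series of length $T$ and a fixed smoothing parameter. We
give a short, self-contained proof of both expansions. The Taylor expansion of
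the normal density and the analysis of its remainder are replaced by the
inequality $e^y\ge 1+y$, applied on an event and on its complement. As
by-products, we put the leading error term of the $t$-statistic in closed form,
and we weaken the eigenvalue condition $\lambda_n=O(n^{-a})$ for the Wald
statistic from $a>19$ to $a>3$.
\end{abstract}

\section{Introduction}\label{secintro}

A test for the mean of a dependent series has to be studentized by an estimate
of the long run variance (LRV). In the theory of Newey and West~\cite{NW} and
Andrews~\cite{An}, this estimate is consistent and its randomness disappears in
the limit. Fixed-smoothing asymptotics retains that randomness by freezing the
smoothing parameter. Kiefer and Vogelsang~\cite{KV} fixed the ratio $b$ of the
bandwidth to the sample size $T$, Ibragimov and M\"uller~\cite{IM} the number
of subsamples, and Sun~\cite{Sun} the number of basis functions.

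The accuracy of these approximations is best understood in the Gaussian
location model. Jansson~\cite{Ja} bounded the error in the rejection
probability (ERP) by $O(\log T/T)$, and Sun, Phillips and Jin~\cite{SPJ}
obtained $O(1/T)$. Zhang and Shao~\cite{ZS} (ZS, hereafter) then found the term
of order $1/T$ itself, for the subsampling-based $t$-statistic in their
Theorem~2.1 and for the Wald statistic in their Theorem~2.2. Among later
contributions, Lazarus, Lewis and Stock~\cite{LLS} used higher order expansions
to describe the trade-off between size and power, and Casini~\cite{Ca} studied
the ERP under nonstationarity. He and Lam~\cite{HL} expanded the distribution
of batching statistics for non-Gaussian data, but under dependence they separate
the batches by gaps or use regenerative cycles. We know of no proof of the two
expansions of ZS other than the original one.

That proof applies Taylor's theorem to the normal density as a function of its
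covariance matrix. For the $t$-statistic it uses four lemmas, whose proofs are
deferred to a supplement. Two compute the first and second matrix derivatives of
the density, one controls the inverse of a perturbed matrix, and one bounds the
integral of the Hessian at an intermediate covariance matrix that varies with
the point of integration. The Wald statistic requires a further truncation
argument, also in the supplement.

In this article, we show that none of the four lemmas is needed. An upper bound
for a Gaussian likelihood ratio has to cope with its exponential growth, but a
polynomial \emph{lower} bound follows at once from $e^y\ge1+y$. The lower bound
is enough, because the true distribution and its approximation both have total
mass one. This gives Lemma~\ref{key}, whose proof takes a few lines and whose
error bound depends on neither the event nor the dimension. The expansion for
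the $t$-statistic then follows from the variance of a partial sum. The same
lemma, used in a growing dimension, gives the expansion for the Wald statistic.

Several ingredients are borrowed. The plan of comparing a vector of projections
with independent normal variables, evaluating the linear term by symmetry and
truncating the spectral decomposition is that of ZS. Our account of their
argument rests on their main text; we have not had access to the supplement.
The inequality $L\ge1+\log L$ for a likelihood ratio $L$ is the standard way to
prove that the Kullback--Leibler divergence is nonnegative, and the use of equal
total masses to make a one-sided bound two-sided goes back to
Scheff\'e~\cite{Sch}. Lemma~\ref{key} carries one order further the familiar
Frobenius norm bound on the total variation distance between normal laws; see
Devroye, Mehrabian and Reddad~\cite{DMR}. Formula~(\ref{V}) is classical in the
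study of batch means; see, for example, Song and Schmeiser~\cite{SS}. No result
of these papers is assumed in our proofs.

The following notation is used. We write $\|\cdot\|$ for the Euclidean norm,
$\|\Delta\|_F=(\sum_{i,j}\Delta_{ij}^2)^{1/2}$ for the Frobenius norm, $I_n$ for
the identity matrix and $\I$ for an indicator. The variable $\chi^2_k$ is
chi-squared with $k$ degrees of freedom and distribution function $G_k$, and
$t_k$ is a Student variable with density $f_k$. The variables $v_0,v_1,\ldots$
are independent and standard normal. The letter $C$ denotes a constant that may
change from line to line, and every $O(\cdot)$ term is uniform in $x\ge0$.

Section~\ref{sechighorder} states the two expansions, and
Section~\ref{secconclusion} gives concluding comments. Complete proofs are in
Sections~\ref{proof-t} and~\ref{proof-wald}.

\section{Higher order expansions}\label{sechighorder}

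We observe $X_1,\ldots,X_T$ and test the hypothesis $H_0\colon\mu=\mu_0$ about
their common mean. As in ZS, we work under the following condition.

\begin{assumption}\label{model}
The series $\{X_t\}$ is stationary and Gaussian with mean $\mu_0$, and its
autocovariance function satisfies
\[
\sigma^2:=\sum_{h\in\mathbb Z}\gamma_X(h)>0,\qquad
\sum_{h\in\mathbb Z}h^2|\gamma_X(h)|<\infty .
\]
\end{assumption}

\subsection{Expansion for the subsampling-based $t$-statistic}

Let $T=Kq$, and cut the sample into $K\ge2$ consecutive groups of length $q$.
Denote the group means by $\hat\mu_1,\ldots,\hat\mu_K$ and the overall mean by
$\bar X_T$. The statistic of Ibragimov and M\"uller~\cite{IM} is
\[
T_K=\frac{\sqrt K(\bar X_T-\mu_0)}
{\{\sum_{i=1}^K(\hat\mu_i-\bar X_T)^2/(K-1)\}^{1/2}}.
\]
Put $B=\sum_{h}|h|\gamma_X(h)$. The next result is Theorem~2.1 of ZS.

\begin{theorem}\label{t-stat}
Let Assumption~\ref{model} hold, and let $T\to\infty$ with $K$ fixed. Then
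\[
\sup_{x\ge0}\Bigl|P(|T_K|\le x)-P(|t_{K-1}|\le x)
+\frac{B}{2\sigma^2T}\Upsilon(x;K)\Bigr|=O(1/T^2),
\]
where, with the last $G_{K-1}$ read as $1$ at $x=0$,
\begin{align*}
\Upsilon(x;K)={}&-K^2P(|t_{K-1}|\le x)
+(K+1)E\Bigl[\chi^2_{K-1}G_1\Bigl(\frac{\chi^2_{K-1}x^2}{K-1}\Bigr)\Bigr]\\
&-E\Bigl[\chi^2_1G_{K-1}\Bigl(\frac{(K-1)\chi^2_1}{x^2}\Bigr)\Bigr]+1 .
\end{align*}
\end{theorem}

The proof is given in Section~\ref{proof-t}. ZS evaluated $\Upsilon$ by
simulation and found the limit of $\Upsilon/K$ as $K\to\infty$. In fact it can
be computed exactly.

\begin{proposition}\label{closed}
For $K\ge2$ and $x\ge0$, we have $\Upsilon(x;K)=2Kxf_{K-1}(x)$.
\end{proposition}

\begin{remark}
The two-sided test with critical value $x>0$ therefore exceeds its nominal level
by $KBxf_{K-1}(x)/(\sigma^2T)+O(1/T^2)$. The leading term has the sign of $B$,
in agreement with the numerical findings of ZS.
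\end{remark}

\subsection{Fixed-$b$ expansion}

Let $\mathcal G(r,t)=\sum_{j\ge1}\lambda_j\phi_j(r)\phi_j(t)$ be a nonzero
kernel on $[0,1]^2$, with orthonormal eigenfunctions $\phi_j$ and eigenvalues
$\lambda_1\ge\lambda_2\ge\cdots\ge0$. Set
$\phi_j^0=\phi_j-T^{-1}\sum_{t=1}^T\phi_j(t/T)$ and
\[
\xi_0=\frac1{\sqrt T}\sum_{t=1}^T(X_t-\mu_0),\qquad
\xi_j=\frac1{\sqrt T}\sum_{t=1}^T\phi_j^0(t/T)X_t,\quad j\ge1 .
\]
For $1\le K\le\infty$, the Wald statistic and its limit are
\[
F_T(K)=\frac{\xi_0^2}{\sum_{j=1}^K\lambda_j\xi_j^2},\qquad
\F(K)=\frac{v_0^2}{\sum_{j=1}^K\lambda_jv_j^2}.
\]
The denominator of $F_T(K)$ is a series estimator of the LRV when $K<\infty$.
When $K=\infty$, it is the kernel estimator
$T^{-1}\sum_{s,t}\mathcal G(s/T,t/T)(X_s-\bar X_T)(X_t-\bar X_T)$. The
correction term is
\[
\aleph_T(x;K)=\frac1{2\sigma^2}\sum_{j=0}^K\bigl(\var(\xi_j)-\sigma^2\bigr)
E\bigl[(v_j^2-1)\I\{\F(K)\le x\}\bigr].
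\]

\begin{theorem}\label{fixed-b}
In addition to Assumption~\ref{model}, suppose that
\begin{enumerate}
\item[(1)] each $\phi_j$ is twice differentiable, $\int_0^1\phi_j(t)\,dt=0$, and
$\sup_t|\phi_j^{(k)}(t)|\le Cj^k$ for $k=0,1,2$, with $C$ independent of $j$;
\item[(2)] $\lambda_n=O(n^{-a})$ for some $a>3$.
\end{enumerate}
Then, for each $1\le K\le\infty$, we have
$\sup_{x\ge0}|\aleph_T(x;K)|=O(1/T)$ and
\begin{equation}\label{second-order}
\sup_{x\ge0}\bigl|P(F_T(K)\le x)-P(\F(K)\le x)-\aleph_T(x;K)\bigr|=o(1/T).
\end{equation}
More precisely, the left side of~(\ref{second-order}) is $O(1/T^2)$ if
$K<\infty$, and $O(T^{-\kappa})$ for every $\kappa<2(a-1)/(a+1)$ if $K=\infty$.
\end{theorem}

The proof is given in Section~\ref{proof-wald}.

\begin{remark}
Theorem~2.2 of ZS gives the bound on $\aleph_T$ and the
expansion~(\ref{second-order}) when $a>19$, under a condition on the
eigenfunctions equivalent to~(1). It is thus contained in
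Theorem~\ref{fixed-b}. The threshold $a>3$ has a simple origin. Keeping $J$
eigenfunctions costs $J^2/T^2$ in Lemma~\ref{key}, and discarding the others
costs about $J^{1-a}$. Both can be made $o(1/T)$ once $a>3$.
\end{remark}

\section{Conclusion}\label{secconclusion}

Both fixed-smoothing expansions follow from one lower bound on a Gaussian
likelihood ratio. The time series enters only through the covariances of a few
weighted sums, and symmetry removes the off-diagonal covariances from the leading
term. We have not revisited the bootstrap results that ZS build on these
expansions. Two limitations of their theory also remain. The argument depends on
normality, and condition~(2) still excludes the Bartlett kernel, for which $a=2$.

\section{Proof of Theorem~\ref{t-stat}}\label{proof-t}

\begin{lemma}\label{key}
Let $Z\sim N(0,I_n+\Delta)$ with $\|\Delta\|_F\le1/2$. Let $v\sim N(0,I_n)$ and
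$Q=\frac12(v'\Delta v-\tr\Delta)$. Then, for every Borel set
$A\subset\mathbb R^n$,
\[
\bigl|P(Z\in A)-E[(1+Q)\I\{v\in A\}]\bigr|\le\|\Delta\|_F^2 .
\]
If $A$ is invariant under a change of sign of any one coordinate, then $Q$ may
be replaced by $\frac12\sum_i\Delta_{ii}(v_i^2-1)$.
\end{lemma}

\begin{proof}
Each eigenvalue $d$ of $\Delta$ is at least $-1/2$, so $\log(1+d)\le d$ and
$1-(1+d)^{-1}=d-d^2/(1+d)\ge d-2d^2$. Hence the density of $N(0,I_n+\Delta)$
relative to $N(0,I_n)$ satisfies
\[
\frac{\exp\{\frac12v'(I_n-(I_n+\Delta)^{-1})v\}}{\det(I_n+\Delta)^{1/2}}
\ge e^{Q-\|\Delta v\|^2}\ge1+Q-\|\Delta v\|^2 .
\]
Since $E\|\Delta v\|^2=\|\Delta\|_F^2$, taking expectations over $\{v\in A\}$
gives
\[
P(Z\in A)\ge E[(1+Q)\I\{v\in A\}]-\|\Delta\|_F^2 .
\]
As $E(1+Q)=1$, the same inequality for the complement of $A$ is the required
upper bound. Under sign invariance, $E[v_iv_j\I\{v\in A\}]=0$ for $i\ne j$, which
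proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-stat}]
Let $V(n)=\var(X_1+\cdots+X_n)$, with $V(0)=0$. For $n\ge1$ we have
$(n-|h|)_+=n-|h|+(|h|-n)_+$ and $(|h|-n)_+\le h^2/n$, so
\begin{equation}\label{V}
V(n)=\sum_h(n-|h|)_+\gamma_X(h)=n\sigma^2-B+O(1/n).
\end{equation}
Put $Z_i=\sqrt q(\hat\mu_i-\mu_0)/\sigma$, and write $I_K+\Delta$ for the
covariance matrix of $Z$. The sums over two groups $k\ge1$ places apart have
covariance $\frac12\{V(kq+q)-2V(kq)+V(kq-q)\}$, which is bounded by~(\ref{V}).
Together with~(\ref{V}) at $n=q$, this gives $\|\Delta\|_F=O(1/T)$. Let
$\beta=B/(\sigma^2T)$ and $e=K^{-1/2}(1,\ldots,1)'$. Taking $n=T$ and $n=q$
in~(\ref{V}), we get
\begin{equation}\label{two}
e'\Delta e=-\beta+O(1/T^2),\qquad \tr\Delta=-K^2\beta+O(1/T^2).
\end{equation}

Now express $Z$ and $\Delta$ in an orthonormal basis whose first vector is $e$.
The trace and the Frobenius norm are unchanged, $e'\Delta e$ becomes
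$\Delta_{11}$, and $\{|T_K|\le x\}$ becomes $\{Z\in A\}$ with
\[
A=\{z:(K-1)z_1^2\le x^2(z_2^2+\cdots+z_K^2)\}.
\]
Write $U=v_1^2$, $W=v_2^2+\cdots+v_K^2$ and $\I_A=\I\{v\in A\}$, so that
$E\I_A=P(|t_{K-1}|\le x)$. The set $A$ is sign invariant and symmetric in
$z_2,\ldots,z_K$. By Lemma~\ref{key} and~(\ref{two}),
\begin{align*}
&P(|T_K|\le x)-P(|t_{K-1}|\le x)\\
&\qquad=\frac{\Delta_{11}}2E[(U-1)\I_A]
+\frac{\tr\Delta-\Delta_{11}}{2(K-1)}E[(W-K+1)\I_A]+O(1/T^2)\\
&\qquad=-\frac\beta2E[\{U+(K+1)W-K^2\}\I_A]+O(1/T^2).
\end{align*}
Conditioning on $W$ gives $E[W\I_A]=E[WG_1(Wx^2/(K-1))]$, and conditioning on
$U$ gives $E[U\I_A]=1-E[UG_{K-1}((K-1)U/x^2)]$. Therefore
\begin{equation}\label{ups}
E[\{U+(K+1)W-K^2\}\I_A]=\Upsilon(x;K),
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{closed}]
The indicator $\I_A$ depends only on the direction of $v$, which is independent
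of $\|v\|^2=U+W$. Thus $E[(U+W-K)\I_A]=0$. Subtracting $K+1$ times this identity
from~(\ref{ups}) leaves $\Upsilon(x;K)=KE[(1-U)\I_A]$. Let $\varphi$ be the
standard normal density and $S=\{W/(K-1)\}^{1/2}$. Because
$\int_{-c}^c(1-z^2)\varphi(z)\,dz=2c\varphi(c)$, conditioning on $S$ yields
$\Upsilon(x;K)=2KxE[S\varphi(xS)]=2Kxf_{K-1}(x)$.
\end{proof}

\section{Proof of Theorem~\ref{fixed-b}}\label{proof-wald}

In this section, $Z_j=\xi_j/\sigma$ and $\Delta_{ij}=\cov(Z_i,Z_j)-\I\{i=j\}$
for $i,j\ge0$.

\begin{lemma}\label{covariance}
Under Assumption~\ref{model} and condition~(1), $|\Delta_{jj}|\le C$ for all $j$,
and $|\Delta_{ij}|\le C/T$ for $0\le i,j\le\sqrt T$. The constant does not depend
on $i$, $j$ or $T$.
\end{lemma}

\begin{proof}
Write $\xi_j=T^{-1/2}\sum_{t\in\mathbb Z}u_j(t)(X_t-\mu_0)$, where $u_0(t)=1$ and
$u_j(t)=\phi_j^0(t/T)$ for $1\le t\le T$, and all weights vanish for other $t$.
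The weights are uniformly bounded, so $\var(\xi_j)\le C\sum_h|\gamma_X(h)|$. This
is the first claim.

Let $i,j\le\sqrt T$. Expanding the product below and using
$\gamma_X(h)=\gamma_X(-h)$ shows that
\[
\cov(\xi_i,\xi_j)=\frac{\sigma^2}T\sum_tu_i(t)u_j(t)
-\frac1{2T}\sum_h\gamma_X(h)\sum_t\{u_i(t+h)-u_i(t)\}\{u_j(t+h)-u_j(t)\}.
\]
In the last sum over $t$, at most $2|h|$ terms have exactly one of $t$ and $t+h$
in $[1,T]$, and each is $O(1)$. At most $T$ terms have both in $[1,T]$, and each
is $O(ijh^2/T^2)=O(h^2/T)$. That sum is therefore $O(h^2)$, and the second term
on the right is $O(1/T)$.

For the first term, the error bound of the trapezoidal rule gives
\[
\Bigl|\frac1T\sum_{t=1}^Tg(t/T)-\int_0^1g(t)\,dt\Bigr|
\le\frac{\sup|g|}T+\frac{\sup|g''|}{12T^2}.
\]
If $i,j\ge1$, this is $O(1/T)$ for $g=\phi_i$, $\phi_j$ and $\phi_i\phi_j$, since
$|g|\le C$ and $|g''|\le CT$. The eigenfunctions are orthonormal with mean zero,
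so $T^{-1}\sum_tu_i(t)u_j(t)=\I\{i=j\}+O(1/T)$. If $i=0$ or $j=0$, the same
relation holds with no error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed-b}]
Let $1\le J\le\sqrt T$ and $Q_J=\frac12\sum_{j=0}^J\Delta_{jj}(v_j^2-1)$. By
Lemma~\ref{covariance}, the matrix $(\Delta_{ij})_{i,j=0}^J$ has Frobenius norm
$O(J/T)$. The event $\{\F(J)\le x\}$ is sign invariant, so Lemma~\ref{key} gives
\begin{equation}\label{finite}
P(F_T(J)\le x)=E[(1+Q_J)\I\{\F(J)\le x\}]+O(J^2/T^2).
\end{equation}
For $K<\infty$, take $J=K$. The expectation is then
$P(\F(K)\le x)+\aleph_T(x;K)$, and $\aleph_T(x;K)=O(1/T)$ by
Lemma~\ref{covariance}, so the theorem holds. This also covers $K=\infty$ when
only finitely many eigenvalues are nonzero, because a term of $\aleph_T$ with
$\lambda_j=0$ vanishes by independence.

It remains to treat $K=\infty$ with all $\lambda_j>0$. Put $r=2(a-1)/(a+1)>1$,
fix $\kappa\in(1,r)$, and set
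\[
J=\lfloor T^{2/(a+1)}\rfloor\le\sqrt T,\qquad\varepsilon=T^{-\kappa}.
\]
Both $J^2/T^2$ and $\sum_{j>J}\lambda_j$ are $O(T^{-r})$. We replace $J$ by
$\infty$ in each of the three places where it occurs in the main terms
of~(\ref{finite}), at a cost of $O(\varepsilon)$. We shall use the inequality
\begin{equation}\label{lip}
0\le G_1((1+s)y)-G_1(y)\le s,\qquad s,y\ge0,
\end{equation}
which holds because $yG_1'(y)=(y/2\pi)^{1/2}e^{-y/2}\le1$.

\medskip\noindent\emph{The discarded coordinates.}
For $y=Z$ or $y=v$, let
$\rho(y)=\sum_{j>J}\lambda_jy_j^2\big/\sum_{j=1}^J\lambda_jy_j^2$. Then
\[
F_T(J)=(1+\rho(Z))F_T(\infty),\qquad\F(J)=(1+\rho(v))\F(\infty).
\]
Fix $p\ge1$ with $p(r-\kappa)\ge\kappa$, and fix an integer $m>4p$. The $y_j$ are
centered normal variables with bounded variances, so by Minkowski's inequality
the numerator of $\rho(y)$ has $L^{2p}$ norm $O(T^{-r})$. For large $T$, we have
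$J\ge m$, and the covariance matrix of $(y_1,\ldots,y_m)$ has all eigenvalues at
least $1/2$. The denominator is then stochastically larger than
$\lambda_m\chi_m^2/2$, so its reciprocal is bounded in $L^{2p}$. The
Cauchy--Schwarz and Markov inequalities give
\begin{equation}\label{tail}
P(\rho(y)>\varepsilon)\le C(T^{-r}/\varepsilon)^p=O(\varepsilon).
\end{equation}

\medskip\noindent\emph{The two events.}
By~(\ref{tail}) with $y=Z$,
\begin{equation}\label{sandwich}
P(F_T(J)\le x)\le P(F_T(\infty)\le x)
\le P(F_T(J)\le(1+\varepsilon)x)+O(\varepsilon).
\end{equation}
Apply~(\ref{finite}) at both ends. The events $\{\F(J)\le x\}$ and
$\{\F(J)\le(1+\varepsilon)x\}$ both coincide with $\{\F(\infty)\le x\}$ outside
\[
N=\{\rho(v)>\varepsilon\}\cup\{x<\F(J)\le(1+\varepsilon)x\}.
\]
We have $P(N)=O(\varepsilon)$, by~(\ref{tail}) and by~(\ref{lip}) applied
conditionally on $v_1,\ldots,v_J$. Exchanging the events thus changes the
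expectation in~(\ref{finite}) by at most
\[
E[|1+Q_J|\I_N]\le2P(N)+EQ_J^2=O(\varepsilon+J/T^2).
\]
Hence~(\ref{sandwich}) yields
\begin{equation}\label{almost}
P(F_T(\infty)\le x)=P(\F(\infty)\le x)
+\frac12\sum_{j=0}^J\Delta_{jj}w_j+O(\varepsilon),
\end{equation}
where $w_j=E[(v_j^2-1)\I\{\F(\infty)\le x\}]$.

\medskip\noindent\emph{The sum.}
Clearly $|w_j|\le2$. For $j\ge4$, let $D=\sum_{i\ge1}\lambda_iv_i^2$ and
$D_j=D-\lambda_jv_j^2$. The variable $D_j$ is independent of $v_j$ and is at
least $\lambda_3(v_1^2+v_2^2+v_3^2)$, whose reciprocal is integrable.
Integrating out $v_0$ and using~(\ref{lip}), we obtain
\[
|w_j|=\bigl|E[(v_j^2-1)\{G_1(xD)-G_1(xD_j)\}]\bigr|
\le\lambda_jE[|v_j^2-1|v_j^2]\,E[1/D_j]\le C\lambda_j .
\]
Now $\aleph_T(x;\infty)=\frac12\sum_{j\ge0}\Delta_{jj}w_j$. By
Lemma~\ref{covariance}, the terms with $j\le J$ add up to $O(1/T)$, and those
with $j>J$ to $O(T^{-r})$. Thus $\aleph_T(x;\infty)=O(1/T)$, and~(\ref{almost})
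gives~(\ref{second-order}) with error $O(T^{-\kappa})$.
\end{proof}

\end{document}
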